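\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\depth}{\mathtt{depth}}

\title{Ancestor and Path Reporting in Trees via Cascaded Shallow Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a rooted tree whose $n$ nodes carry weight vectors from $\{1,\ldots,n\}^d$, for a constant $d$.
For $d\ge3$ we solve \emph{ancestor dominance reporting} in $O(n\lg^{d-3+\eps}n)$ words of space and $O((\lg n/\lg\lg n)^{d-2}+k)$ time, where $k$ is the output size and $\eps>0$ is any constant.
Both the space and the search time are a factor of $\lg n$ below those of the faster tradeoff of He and Kazi.
For $d\ge2$ we solve \emph{path reporting} in $O(n\lg^{d-1+\eps}n)$ words and $O((\lg n/\lg\lg n)^{\max(d-2,1)}+k)$ time.
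These query times are optimal for $d\le3$.
The method also works on a pointer machine. There it answers four-dimensional orthogonal range reporting queries in optimal $O(\lg n+k)$ time with $O(n\lg^{3+\eps}n)$ space, which settles a question of Afshani, Arge and Larsen.
\end{abstract}

\section{Introduction}

Path queries extend orthogonal range searching from linearly ordered data to hierarchical data. The input is a rooted tree $T$ on $n$ nodes, and each node $z$ has a weight vector $\w(z)=(w_1(z),\ldots,w_d(z))\in[n]^d$, where $[n]=\{1,\ldots,n\}$. Write $P_{x,y}$ for the path between $x$ and $y$. Following He and Kazi~\cite{HK}, we preprocess $T$ for these queries:
\begin{itemize}
\item \emph{Path Reporting}: given $x$, $y$ and a box $Q=\prod_i[q_i,q_i']$, list the nodes $z\in P_{x,y}$ with $\w(z)\in Q$.
\item \emph{Path Dominance Reporting}: the case in which $Q$ is an orthant $\prod_i[q_i,\infty)$.
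\item \emph{Ancestor Dominance Reporting}: the case in which, moreover, $y$ is the root.
\end{itemize}
If $T$ is itself a path, these are range queries in $d+1$ dimensions. We ask how much more they cost on an arbitrary tree. Throughout, $k$ is the number of nodes reported and $\eps>0$ is an arbitrary constant. Except where we mention pointer machines, the model is a word RAM with $\Theta(\lg n)$-bit words.

\subsection{Previous Work}

\paragraph{Path Queries.}
For $d=1$, Chan et al.~\cite{CHMZ} support path reporting in $O(n\lg^\eps n)$ words and $O(\lg\lg n+k)$ time.
For $d\ge2$, He and Kazi~\cite{HK} solve ancestor dominance reporting in $O(n\lg^{d-2}n)$ words and $O(\lg^{d-1}n+k)$ time. For $d\ge3$ they also give a tradeoff with $O(n\lg^{d-2+\eps}n)$ words and $O(\lg^{d-1}n/(\lg\lg n)^{d-2}+k)$ time. Their path reporting structure, for $d\ge 2$, has the latter query time and takes $O(n\lg^{d-1+\eps}n)$ words.

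\paragraph{Orthogonal Range Queries.}
Nekrich~\cite{N20} answers five-sided 4D queries in $O(n\lg^\eps n)$ words and $O(\lg n+k)$ time. He later answered general 4D queries in $O(n\lg^{2+\eps}n)$ words and $O(\lg n/\lg\lg n+k)$ time~\cite{N21}, which is optimal by a lower bound of P\u{a}tra\c{s}cu~\cite{P}.
On a pointer machine, Afshani, Arge and Larsen~\cite{AAL} reached $O(\lg^{3/2}n+k)$ time in 4D and asked whether $O(\lg n+k)$ is possible. Nekrich and Rahul~\cite{NR} obtained $O(\lg n\lg\lg n+k)$ time, with $O(n\lg^4n)$ space for general queries and $O(n\lg n)$ space for dominance queries.

Geometric results already improve some bounds of~\cite{HK}, because $z$ is an ancestor of $x$ exactly when the preorder interval of $z$'s subtree contains $x$.
For $d=2$, the rectangle stabbing structure of Chan et al.~\cite{CNRT} thus solves ancestor dominance reporting in $O(n)$ words and $O(\lg n/\lg\lg n+k)$ time, which is optimal.
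For $d=3$, a segment tree of fan-out $\lg^{\Theta(\eps)}n$ over 3D dominance structures~\cite{C13} gives $O(n\lg^{1+\eps}n)$ words and $O(\lg n+k)$ time. Heavy paths combined with~\cite{N20} give $O(n\lg^\eps n)$ words and $O(\lg^2n+k)$ time. These are the best bounds we know how to derive from published structures, and both extend to larger $d$ by range trees.

\subsection{Our Results}

We obtain the following.
\begin{itemize}
\item Ancestor and path dominance reporting, for $d\ge3$, in $O(n\lg^{d-3+\eps}n)$ words and $O((\lg n/\lg\lg n)^{d-2}+k)$ time (Theorem~\ref{thm:dom}). This improves both tradeoffs of~\cite{HK} in space and in time. It also has the smaller space of the two combinations above while being faster than either.
\item Path reporting, for $d\ge2$, in $O(n\lg^{d-1+\eps}n)$ words and $O((\lg n/\lg\lg n)^{\max(d-2,1)}+k)$ time (Theorem~\ref{thm:rep}). With the same space as~\cite{HK}, this saves a factor of $\lg n$ for $d\ge3$ and of $\lg\lg n$ for $d=2$. For $d=3$ it matches the bounds of~\cite{N21} for the case in which $T$ is a path.
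\item Pointer machine versions of both results (Theorem~\ref{thm:pm}). In particular, 4D orthogonal range reporting takes $O(\lg n+k)$ time and $O(n\lg^{3+\eps}n)$ space, which improves both bounds of~\cite{NR} for general queries. For 4D dominance our space exceeds theirs by a factor of $\lg^\eps n$.
\end{itemize}
With $n\lg^{O(1)}n$ space, our query times are optimal for $d\le3$ on the word RAM and for $d\le4$ on a pointer machine (Theorem~\ref{thm:lb}). All queries are deterministic and all bounds hold in the worst case. We do not optimize preprocessing time, and we do not address path counting or path successor, which are also studied in~\cite{HK}.

The main new tool is Lemma~\ref{lem:cascade}. We cut the query path into pieces of geometrically growing scale, and add to each piece a random sample of the larger pieces that follow it. A range containing few nodes of the sample cannot contain many more nodes of the sampled set. Hence a shallow cutting cell for one piece leaves only polylogarithmically many candidate cells for the next, and we can choose among them in constant time.

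This is a form of fractional cascading~\cite{CG}. Chan and Zheng~\cite{CZ} combined fractional cascading with random sampling for line arrangements. Afshani, Nekrich and Staals~\cite{ANS} studied iterated search in shallow cuttings of planes, at a cost of $O(\sqrt{\lg n})$ per step on catalog graphs of bounded degree. Nested cuttings linked by containment pointers come from~\cite{N20,N21,NR}, but the faster of those structures use a hierarchy of range trees instead of sampling. To save space we adapt two known ideas: Nekrich's encoding of conflict lists~\cite{N20} in Lemma~\ref{lem:names}, and the recursive grid of~\cite{ABR,CLP} in Lemma~\ref{lem:grid}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We break ties so that weights are distinct in each coordinate, and translate query bounds by table lookup. For a set $X$ of nodes and a box $K$, let $X[K]=\{z\in X:\w(z)\in K\}$. We place a dummy node of depth $0$ above the root. Every node is an ancestor of itself. If $z$ is an ancestor of $x$, we call $A_{x,z}=P_{x,z}\setminus\{z\}$ a \emph{vertical path}. A lowest common ancestor query, which takes $O(1)$ time and $O(n)$ words~\cite{BF}, splits any query path into two disjoint vertical paths. So we consider only vertical paths.

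We fix a constant $\delta\in(0,1)$, to be chosen in terms of $\eps$, and assume that $n$ exceeds a suitable constant. A \emph{fusion tree}~\cite{FW} stores $N$ keys in $O(N)$ words and finds the rank of a query key in $O(1+\lg N/\lg\lg n)$ time.

\paragraph{Shallow Cuttings.}
In the rest of this section $d=3$, and boxes lie in $[U]^3$ for a power of two $U$ with $n\le U<2n$. A \emph{dyadic interval} has the form $[a2^e+1,(a+1)2^e]$. For $J\subseteq\{1,2,3\}$, a \emph{$J$-box} is a box whose $i$th side is a suffix of a dyadic interval if $i\in J$, and a suffix of $[U]$ otherwise. The $\emptyset$-boxes are the orthants. Since dyadic intervals are nested or disjoint, a nonempty intersection of $J$-boxes is a $J$-box.

Every interval is a suffix of one dyadic interval followed by a possibly empty prefix of another. The \emph{reflection} $a\mapsto U+1-a$ exchanges such prefixes and suffixes. Hence a box whose sides outside $J$ are suffixes of $[U]$ splits into at most $2^{|J|}$ boxes, each of which is a $J$-box after reflecting some coordinates.

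For a constant $\beta\ge2$, a \emph{$\tau$-cutting} of $X$ by $J$-boxes is a set of $J$-boxes, called \emph{cells}, such that
\begin{enumerate}
\item[(i)] $|X[K]|\le\beta\tau$ for every cell $K$, and
\item[(ii)] every $J$-box $Q$ with $|X[Q]|\le\tau$ is contained in some cell.
\end{enumerate}

\begin{lemma}[\cite{A08}]\label{lem:shallow}
There is a constant $\beta$ such that, for all $X$ and $\tau\ge1$, the set $X$ has a $\tau$-cutting by orthants with $O(1+|X|/\tau)$ cells.
\end{lemma}

\begin{lemma}\label{lem:cut}
For all $X$, $J$ and $\tau\ge1$, the set $X$ has a $\tau$-cutting by $J$-boxes with $O(1+(|X|/\tau)\lg^{|J|}U)$ cells.
\end{lemma}
\begin{proof}
Consider the boxes $D$ whose sides in $J$ are dyadic and whose other sides are $[U]$. Call $D$ heavy if $|X[D]|>\tau$, and light otherwise. For each heavy $D$, apply Lemma~\ref{lem:shallow} to $X[D]$ and take the nonempty intersections of its cells with $D$. Also take each light box obtained by halving $D$ in a coordinate of $J$. If $[U]^3$ is light, take it. A heavy $D$ contributes $O(|X[D]|/\tau)$ cells, and each node lies in $(1+\lg U)^{|J|}$ boxes $D$. This gives the size bound, and (i) is immediate.

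A $J$-box $Q$ with $|X[Q]|\le\tau$ is the intersection of an orthant with some $D$. If $D$ is heavy, $Q$ lies in one of the cells taken for $D$. Otherwise, double the sides of $D$ one at a time until $[U]^3$ is reached. The last light box in this sequence is a cell and contains $Q$.
\end{proof}

\paragraph{Sampling.}
We use the following standard fact.

\begin{lemma}\label{lem:sample}
For all $X$ and $r\ge1$, there is $R\subseteq X$ with $|R|\le|X|/r$ such that $|X[K]|\le4r|R[K]|+112r\ln n$ for every box $K$.
\end{lemma}
\begin{proof}
Put each node of $X$ in $R$ independently with probability $1/(2r)$. By Markov's inequality, $|R|>|X|/r$ has probability at most $1/2$. If $|X[K]|\ge112r\ln n$, then $|R[K]|$ has mean $\mu\ge56\ln n$. By Chernoff's bound it is below $\mu/2$ with probability at most $e^{-\mu/8}\le n^{-7}$. There are at most $n^6$ distinct nonempty sets $X[K]$, so some $R$ avoids all these events.
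\end{proof}

\paragraph{Searching in Small Sets.}
A \emph{block} is a set of $\lg^{O(1)}n$ nodes. A set of nodes is \emph{accessible} if, for some fixed order, its $i$th node can be retrieved in $O(1)$ time. The next lemma is the structure of Bentley and Maurer~\cite{BM}, built in rank space.

\begin{lemma}\label{lem:block}
For an accessible block $Z$ of $m$ nodes, $O(m\lg^\delta n+\lg n)$ additional bits suffice to report $Z[Q]$, for any box $Q$, in $O(1+k)$ time. All blocks share one table of $o(n)$ bits.
\end{lemma}
\begin{proof}
For each coordinate we store the permutation that sorts $Z$, and the index of Grossi et al.~\cite{GORR}. This index takes $O(m\lg\lg n)$ bits and a shared table of $o(n)$ bits. Given constant-time access to the sorted keys, it locates a predecessor in $O(1+\lg m/\lg\lg n)=O(1)$ time. We can therefore map $Q$ to the rank space $[m]^3$ of $Z$.

Let $f=\lceil\lg^{\delta/7}n\rceil$. An $f$-ary tree over $[m]$ has constant height. Call an interval canonical if it is spanned by a run of consecutive siblings, and call a box canonical if all its sides are. Each point lies in $O(f^6)$ canonical boxes, and each box is a disjoint union of $O(1)$ canonical boxes. We keep the nonempty canonical boxes in a perfect hash table~\cite{FKS}, each with the indices of its nodes. This takes $O(mf^6\lg\lg n)=O(m\lg^\delta n)$ bits, and a query reads $O(1)$ lists.
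\end{proof}

\section{Reducing to Lower Dimensions}\label{sec:reduce}

We first show, by standard means, that it suffices to treat $d\le3$. For a set $X$ of nodes, the \emph{extraction} $T_X$~\cite{HMZ} is the tree on $X$ and the dummy node in which the parent of a node is its lowest proper ancestor in that set.

\begin{lemma}\label{lem:extract}
With $O(1+|X|)$ words, a query for $(A_{x,z}\cap X)[Q]$ can be converted in $O(\lg n/\lg\lg n)$ time into a query on $T_X$, in the rank space of $X$.
\end{lemma}
\begin{proof}
Let $x'$ and $z'$ be the lowest ancestors of $x$ and $z$ that belong to $T_X$. Then $A_{x,z}\cap X$ is the path $A_{x',z'}$ of $T_X$. The subtrees rooted at nodes of $X$ cut the preorder of $T$ into at most $2|X|+1$ intervals, on each of which $x\mapsto x'$ is constant. So fusion trees give $x'$, $z'$ and the ranks of the bounds of $Q$. An array maps reported nodes back to $T$.
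\end{proof}

\begin{lemma}\label{lem:lift}
Let $a\ge0$ and $c\ge1$. Suppose path reporting with $d$ weights can be solved in $O(n\lg^an)$ words and $O((\lg n/\lg\lg n)^c+k)$ time. Then with $d+1$ weights it can be solved in $O(n\lg^{a+1+\delta}n)$ words and $O((\lg n/\lg\lg n)^{c+1}+k)$ time. The same holds for path dominance reporting.
\end{lemma}
\begin{proof}
Build a range tree of fan-out $\lceil\lg^{\delta/2}n\rceil$ on the last weight. For each run of consecutive siblings, let $X$ be the set of nodes of $T$ stored below it. We build Lemma~\ref{lem:extract} for $X$ and the given structure on $T_X$. The last side of a query box selects a disjoint union of $O(\lg n/\lg\lg n)$ such sets, and we query each of them. Each node of $T$ belongs to $O(\lg^{1+\delta}n)$ sets, which gives the space bound.
\end{proof}

\section{Cascading Cuttings along Paths}\label{sec:cascade}

This section reduces a query with $d=3$ to $O(\lg n/\lg\lg n)$ queries on blocks, each located in constant time. Let $\rho$ and $t$ be the least powers of two with $\rho\ge\lg^\delta n$ and $t\ge\lg^{31}n$; the exponent is not optimized. Set
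\[
\tau=\beta^2t,\qquad h=1+\lceil\log_\rho n\rceil=\Theta(\lg n/\lg\lg n).
\]

\paragraph{Segments.}
For a power of two $s$, let $M(s)$ be the set of nodes whose depth is divisible by $s$ and that have a descendant at distance $s-1$. Such markings are familiar from level ancestor structures. They have three properties.
\begin{enumerate}
\item[(a)] $|M(s)|=O(n/s)$, because downward paths of $s$ nodes that start at distinct nodes of $M(s)$ are disjoint.
\item[(b)] $M(2s)\subseteq M(s)$. Moreover, an ancestor of a node of $M(s)$ lies in $M(s)$ if its depth is divisible by $s$.
\item[(c)] Every vertical path of $2s-1$ nodes meets $M(s)$, namely in one of its top $s$ nodes.
\end{enumerate}
Define $s_i=2^it$ for $-\lg t\le i\le0$ and $s_i=\rho^it$ for $i\ge0$, and let $M_i=M(s_i)$. Thus $M_{-\lg t}$ contains every node and $M_h$ is empty.

A \emph{segment of level $i$} is a possibly empty vertical path $A_{v,v'}$ with $v,v'\in M_i$ and at most $2s_{i+1}$ nodes. It is \emph{long} if $i\ge0$ and \emph{short} otherwise. At most $2s_{i+1}/s_i+1$ segments of level $i$ start at any one node. By (a),
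\begin{equation}\label{eq:long}
\text{there are $O(\rho n/t)$ long segments, of total size $O(\rho^2hn)$.}
\end{equation}
The short segments have at most $2t$ nodes each, and total size $O(n\lg t)$.

Consider a vertical path $A_{x,z}$. Let $j$ be the largest level for which $M_j$ meets $P_{x,z}$. For $i\le j$, let $x_i$ and $z_i$ be the lowest and the highest node of $M_i\cap P_{x,z}$. By (b), $\depth(z_i)=s_i\lceil\depth(z)/s_i\rceil$. We have the disjoint union
\begin{equation}\label{eq:dec}
A_{x,z}=\bigcup_{i<j}A_{x_i,x_{i+1}}\ \cup\ A_{x_j,z_j}\ \cup\ \bigcup_{i<j}A_{z_{i+1},z_i}.
\end{equation}
By (c), $A_{x_i,x_{i+1}}$ is a segment of level $i$ and $A_{x_j,z_j}$ is a segment of level $j$. The path $A_{z_{i+1},z_i}$ has fewer than $s_{i+1}$ nodes, so it is a segment of level $i$.

When $j\ge0$, the long segments in~\eqref{eq:dec} form the two sequences
\[
(A_{x_0,x_1},\ldots,A_{x_{j-1},x_j},A_{x_j,z_j})
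\quad\text{and}\quad
(A_{z_1,z_0},\ldots,A_{z_j,z_{j-1}}).
\]
A \emph{chain} is a nonempty suffix of one of these sequences, for some pair $x,z$. Its \emph{level} is the level of its first segment. The segments of a chain are disjoint and have consecutive levels.

\begin{lemma}\label{lem:chains}
There are $O(\rho hn/s_i)$ chains of level $i$. With $O(n)$ words, the segments in~\eqref{eq:dec} and the at most two chains of level $0$ that they form can be found in $O(h)$ time from $x$ and $\depth(z)$.
\end{lemma}
\begin{proof}
A level-$i$ chain of the first kind is determined by $(x_i,j,z_j)$. Given $x_i$ and $j$, the node $x_j$ is fixed and there are $O(\rho)$ choices for $z_j$. A chain of the second kind is determined by $(z_i,j,z_j)$. For each $j$ there are $O(n/s_j)$ choices for $z_j$, and then at most $s_j/s_i$ choices for $z_i$. This proves the count.

For each $v\in M_i$ we store its lowest ancestor in $M_{i+1}$, if there is one. We also store an array of the level-$i$ segments that start at $v$, indexed by length divided by $s_i$. Following the former pointers from $x$, for as long as the depth is at least $\depth(z)$, gives $j$ and all $x_i$. The arrays then give $z_j,z_{j-1},\ldots$ and the segments. Perfect hash tables keyed by the triples above give the level-$0$ chains. The time is $O(\lg t+h)=O(h)$. The space is proportional to the number of segments and level-$0$ chains, which is $O(n)$.
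\end{proof}

Since the last node computed is $z$ itself, this procedure also finds the ancestor of $x$ at any given depth.

\paragraph{The Cascade.}
For a chain $\sigma=(S_i,S_{i+1},\ldots)$ with more than one segment, let $\sigma'=(S_{i+1},\ldots)$ be its \emph{tail}. We define sets $B(\sigma)$ by induction on the length of the chain. If $\sigma$ has one segment, $B(\sigma)=S_i$. Otherwise
\[
B(\sigma)=S_i\cup R(\sigma'),
\]
where $R(\sigma')$ is the sample of $B(\sigma')$ given by Lemma~\ref{lem:sample} with $r=2\rho$. By induction, $B(\sigma)$ is contained in the union of the segments of $\sigma$, and
\begin{equation}\label{eq:size}
|B(\sigma)|\le2s_{i+1}+\frac{4s_{i+2}}{2\rho}=4s_{i+1}.
\end{equation}
This bound does not depend on how many chains share a tail. Now fix $J$, and let $C(\sigma)$ be the $\beta t$-cutting of $B(\sigma)$ by $J$-boxes from Lemma~\ref{lem:cut}. Each of its cells $K$ satisfies $|S_i[K]|\le|B(\sigma)[K]|\le\tau$.

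\begin{lemma}\label{lem:cascade}
The cuttings $C(\sigma)$ can be stored in $O(n)$ words so that the following holds. Let $\sigma_0=(S_0,\ldots,S_\ell)$ be a level-$0$ chain with suffixes $\sigma_i=(S_i,\ldots,S_\ell)$, and let $Q$ be a $J$-box. In $O(h)$ time we either find cells $K_i\in C(\sigma_i)$ with $Q\subseteq K_i$ for all $i$, or fail. We fail only if $|(S_0\cup\cdots\cup S_\ell)[Q]|>t$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a chain with a tail $\sigma'$, and let $K\in C(\sigma)$. We construct a list $\mathtt{next}(K)$ of cells of $C(\sigma')$ with this property:
\begin{quote}
$(*)$ every $J$-box $Q\subseteq K$ with $|B(\sigma')[Q]|\le t$ is contained in a cell of $\mathtt{next}(K)$.
\end{quote}
Let $X=B(\sigma')[K]$. Since $R(\sigma')\subseteq B(\sigma)$, we have $|R(\sigma')[K]|\le\tau$, so Lemma~\ref{lem:sample} gives $|X|=O(\rho t)$. By Lemma~\ref{lem:cut}, $X$ has a $t$-cutting with $O(\rho\lg^3n)$ cells. Let $E$ be one of these cells that meets $K$. Then $E\cap K$ is a $J$-box, and
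\[
|B(\sigma')[E\cap K]|=|X[E]|\le\beta t.
\]
Hence some cell of $C(\sigma')$ contains $E\cap K$, and we put one such cell in $\mathtt{next}(K)$. If $Q$ is as in $(*)$, then $|X[Q]|\le t$. So $Q$ lies in some $E$, and therefore in $E\cap K$. This proves $(*)$.

Each list $\mathtt{next}(K)$ has at most $N=O(\lg^4n)$ cells. By~\eqref{eq:size}, so does $C(\sigma)$ when $\sigma$ has level $0$. Which cells of such a list contain $Q$ depends only on the ranks of the six bounds of $Q$ among the corresponding bounds of the cells. We therefore give each list six fusion trees and a table of $(N+1)^6$ entries. Together they return a cell containing $Q$, or report that there is none, in $O(1)$ time.

To answer a query, we look for $K_0$ in $C(\sigma_0)$ and then for each $K_{i+1}$ in $\mathtt{next}(K_i)$, failing if some search finds no cell. This takes $O(h)$ time. If $|(S_0\cup\cdots\cup S_\ell)[Q]|\le t$, then $|B(\sigma_i)[Q]|\le t$ for every $i$. In that case the first search succeeds by the definition of a cutting, and the others succeed by $(*)$.

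It remains to bound the space. By~\eqref{eq:size}, a level-$i$ chain has $O((s_{i+1}/t)\lg^3n)$ cells. By Lemma~\ref{lem:chains}, the total number of cells is $O(\rho^2h^2n\lg^3n/t)=O(n\lg^7n/t)$. There are at most that many lists up to a constant factor, and each takes $O(\lg^{24}n)$ words. The total is $O(n)$.
\end{proof}

\paragraph{From Cells to Output.}
A family of blocks, each a subset of $X$, \emph{serves} a box $K$ for $X$ if $K$ can be partitioned into $O(1)$ boxes $K'$ such that each nonempty $X[K']$ is contained in one block.

\begin{lemma}\label{lem:frame}
Suppose each long segment $S$ has a family of accessible blocks, indexed by Lemma~\ref{lem:block}, that serves every $J$-box $K$ with $|S[K]|\le\tau$. Then $O(n(\lg\lg n)^3)$ additional words suffice to report $A_{x,z}[Q]$, for any $J$-box $Q$, in $O(\lg n/\lg\lg n+k)$ time.
\end{lemma}
\begin{proof}
We build Lemmas~\ref{lem:chains} and~\ref{lem:cascade}. With each cell $K\in C(\sigma)$ we store the partition that serves $K$ for the first segment of $\sigma$, with pointers to the blocks. On each short segment we build a 3D range tree~\cite{B}, which takes $O(\lg^2t)$ words per node and has query time $O(\lg^3t+k)$. These trees take $O(n\lg^3t)$ words in all, which dominates the additional space.

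An \emph{attempt} on a vertical path computes~\eqref{eq:dec} and runs Lemma~\ref{lem:cascade} on the level-$0$ chains. If a run fails, the attempt reports nothing. We then split the path at its middle node and recurse on both halves. Otherwise we query the range trees of the $O(\lg t)$ short segments. For each long segment $S$ we have a cell $K\supseteq Q$. For each part $K'$ of $K$ with a block $Z$, we report $Z[Q\cap K']$. This set equals $S[Q\cap K']$, because $S[K']\subseteq Z\subseteq S$. Every answer is thus reported exactly once.

An attempt takes $O(h+\lg^4t)=O(h)$ time, plus $O(1)$ per node reported. It fails only on a path that holds more than $t$ answers. The paths at one depth of the recursion are disjoint, so at most $k/t$ of them fail. The total number of attempts is therefore $1+O(k\lg n/t)$, and the total time is $O(h+k)$.
\end{proof}

\section{Ancestor Dominance Reporting}\label{sec:dom}

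For orthants, Lemma~\ref{lem:shallow} supplies the blocks that Lemma~\ref{lem:frame} needs. Storing them explicitly would take more than $n\lg n$ words, so we first give their nodes short names. We adapt the method of Nekrich~\cite{N20} from range trees to vertical paths.

For a power of two $s$, an \emph{$s$-unit} is a vertical path of exactly $s$ nodes whose lowest node is in $M(s)$. There are $O(n/s)$ of them. By (b), an $s$-unit is a disjoint union of $s/s'$ $s'$-units for every power of two $s'\le s$. A long segment of level $i$ is a disjoint union of at most $2\rho$ $s_i$-units. Let $b=\lceil\lg^\delta n\rceil$.

\begin{lemma}\label{lem:names}
In $O(nb^2)$ words we can store a collection of accessible lists with the following property. For every unit $W$ and orthant $K$ with $|W[K]|\le\beta\tau$, some list of length $2^{O(b)}$ contains $W[K]$.
\end{lemma}
\begin{proof}
Let $p^*=O(1/\delta)$ be the least integer with $b^{p^*}>\lg n$. For each \emph{stage} $p=0,\ldots,p^*$, put $\tau_p=\beta^{p+1}\tau\,2^{b^{p+1}}$. For every $e\in[0,\lg n]$ divisible by $b^p$ and every $2^e$-unit $W$, take a $\tau_p$-cutting of $W$ by orthants. Each cell $K$ defines a list $W[K]$. Stage $0$ covers all units, and $\tau_0\ge\beta\tau$ while $\beta\tau_0=2^{O(b)}$. So the lists of stage $0$ have the stated property.

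At stage $p^*$ only $e=0$ occurs, and we store these lists explicitly in $O(n)$ words. For $p<p^*$, let $e'$ be the largest multiple of $b^{p+1}$ not exceeding $e$. Split $W$ into $2^{e-e'}<2^{b^{p+1}}$ units $W'$ of $2^{e'}$ nodes. For each cell $K$ of $W$ we have $|W'[K]|\le\beta\tau_p\le\tau_{p+1}$, so $K$ lies in a cell of the stage-$(p+1)$ cutting of $W'$. For each $W'$, the cell $K$ stores a pointer to the list of such a cell. We encode a node of $W[K]$ by the index of its $W'$ and its position in that list. The code has $O(b^{p+1}+\lg\tau_{p+1})=O(b^{p+2})$ bits, and never needs more than $O(\lg n)$. Decoding takes at most $p^*=O(1)$ steps.

We now bound the space of a stage $p<p^*$. For a fixed $e$, each of the $O(n/2^e)$ units has $O(1+2^e/\tau_p)$ cells, and each list has at most $\min(2^e,\beta\tau_p)$ entries. That makes $O(n)$ entries. There are $O(\lg n/b^p)$ values of $e$, so the codes take $O(nb^2\lg n)$ bits. For a fixed $e$, the number of pointers is
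\[
O\bigl((n/2^e)(1+2^e/\tau_p)\,2^{e-e'}\bigr)=O(n/2^{e'}+n/\tau).
\]
Each $e'$ arises from at most $b$ values of $e$, so the stage has $O(nb)$ pointers.
\end{proof}

\begin{lemma}\label{lem:dom3}
For $d=3$, path dominance reporting can be solved in $O(n\lg^\eps n)$ words and $O(\lg n/\lg\lg n+k)$ time.
\end{lemma}
\begin{proof}
For each long segment $S$, take a $\tau$-cutting of $S$ by orthants, and let the blocks be the sets $S[K]$ for its cells $K$. They serve every orthant that contains at most $\tau$ nodes of $S$. There are $O(1+|S|/\tau)$ of them, and their total size is $O(|S|)$.

A block $S[K]$ has at most $\beta\tau$ nodes. For each of the at most $2\rho$ units $W$ of $S$, it stores a pointer to a list from Lemma~\ref{lem:names} that contains $W[K]$. Each node of the block is encoded in $O(b)$ bits by its unit and its position in that list. The blocks are thus accessible, and Lemma~\ref{lem:frame} with $J=\emptyset$ gives the query time.

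By~\eqref{eq:long}, there are $O(\rho^2hn/t)$ blocks, so their pointers take $o(n)$ words. The codes and the indices of Lemma~\ref{lem:block} take $O(\rho^2hnb)$ bits, which is $O(n\lg^{3\delta}n)$ words. This bound also covers Lemmas~\ref{lem:frame} and~\ref{lem:names}. We choose $\delta\le\eps/3$.
\end{proof}

Applying Lemma~\ref{lem:lift} $d-3$ times, with all exponents $\eps$ and $\delta$ scaled down, proves our main result.

\begin{theorem}\label{thm:dom}
For all constants $d\ge3$ and $\eps>0$, there is a structure of $O(n\lg^{d-3+\eps}n)$ words that answers ancestor dominance and path dominance reporting queries in $O((\lg n/\lg\lg n)^{d-2}+k)$ time.
\end{theorem}

\section{Path Reporting}\label{sec:rep}

We again begin with $d=3$, and now need blocks that serve arbitrary boxes. A box is \emph{one-sided for $X$} in a coordinate if one of its two bounds in that coordinate excludes no node of $X$.

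Let $\ell\in\{1,2\}$. Apply Lemma~\ref{lem:cut} in the rank space of $X$, for every $J$ of size $\ell$ and every choice of reflections. This gives a family $\mathcal G_\ell(X)$ of $O(1+(|X|/\tau)\lg^\ell(2+|X|))$ blocks of at most $\beta\tau$ nodes, each of the form $X[D]$ for a box $D$. By the splitting described in Section~\ref{sec:prelim}, it serves every box $K$ with $|X[K]|\le\tau$ that is one-sided for $X$ in at least $3-\ell$ coordinates. The recursive grid of~\cite{ABR,CLP} saves almost a logarithmic factor over $\mathcal G_2$.

\begin{lemma}\label{lem:grid}
For every set $X$ there is a family of $O(1+(|X|/\tau)\lg n\lg\lg n)$ blocks, of total size $O(|X|\lg n\lg\lg n)$, that serves every box $K$ with $|X[K]|\le\tau$ that is one-sided for $X$ in the third coordinate. Apart from blocks of total size $O(|X|)$, each block has the form $X[D]$ for a box $D$.
\end{lemma}
\begin{proof}
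By symmetry, we may assume that the constraint of $K$ on the third coordinate is $w_3\ge q_3$. Let $\lambda=\tau\lceil\lg n\rceil^3$. We recurse on rectangles in the first two coordinates, starting with the whole plane. Let $Y$ be the set of nodes of $X$ that project into the current rectangle.

If $|Y|\le\lambda^2$, then $Y$ is a block and we stop. Otherwise let $g=\lceil\sqrt{|Y|/\lambda}\,\rceil$. Divide the rectangle into $g$ columns, and also into $g$ rows, each holding $\lfloor|Y|/g\rfloor$ or $\lceil|Y|/g\rceil$ nodes. For the node set $Y'$ of each row and each column, we take the blocks of $\mathcal G_1(Y')$ and recurse. Let $Y^*$ consist of the $\tau$ nodes of largest third weight in each of the $g^2$ grid cells, or all nodes of the cell if it has fewer. We also take the blocks of $\mathcal G_2(Y^*)$. Only these last blocks may fail to have the form $X[D]$.

To serve $K$, descend as long as its projection lies in a single row or column. If we reach a leaf, its block contains $X[K]$. Otherwise $K$ meets at least two rows and two columns. Cut off its parts in its first and last columns, and from the rest cut off the parts in its first and last rows. Each of these four parts reaches a boundary of its row or column $Y'$. It is therefore one-sided for $Y'$ in two coordinates, and $\mathcal G_1(Y')$ serves it. The remaining box $K^\circ$ projects onto whole grid cells. In each cell, the nodes of $X[K^\circ]$ are those of largest third weight, and there are at most $\tau$ of them. So $X[K^\circ]=Y^*[K^\circ]$, and $\mathcal G_2(Y^*)$ serves $K^\circ$.

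For the size bounds, note that $\tau\le|Y'|\le2\sqrt{\lambda|Y|}$. Hence $|Y'|/(4\lambda)\le\sqrt{|Y|/(4\lambda)}$, and a set at depth $i$ has $|Y|\le4\lambda n^{1/2^i}$. If it is not a leaf, then $\lambda<\sqrt{|Y|}$. This gives $\lg|Y|\le4+2^{1-i}\lg n$, and so $\lg|Y|=O(2^{-i}\lg n)$ and $2^i=O(\lg n)$. The sets at depth $i$ have total size at most $2^i|X|$, so all sets together have size $O(|X|\lg n)$. The three kinds of blocks are now bounded as follows.
\begin{itemize}
\item The leaves have total size $O(|X|\lg n)$, and there are $O(1+|X|\lg n/\tau)$ of them.
\item The families $\mathcal G_1$ contribute $O((2^i|X|/\tau)\cdot2^{-i}\lg n)=O(|X|\lg n/\tau)$ blocks at each of $O(\lg\lg n)$ depths $i$.
\item Since $|Y^*|\le g^2\tau$, the family $\mathcal G_2(Y^*)$ has $O(g^2\lg^2n)=O(|Y|/(\tau\lg n))$ blocks. Over all $Y$, this makes $O(|X|/\tau)$ blocks.
\end{itemize}
Blocks of the last two kinds have $O(\tau)$ nodes each, which completes the proof.
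\end{proof}

To name the nodes of these blocks, we use ball inheritance.

\begin{lemma}[\cite{CLP}]\label{lem:ball}
Consider a balanced binary tree over $m$ points sorted by one coordinate. Associate with each tree node the list of points below it, sorted by another coordinate. Then $O(m\lg^\delta m)$ words suffice to retrieve any entry of any list in $O(1)$ time.
\end{lemma}

\begin{lemma}\label{lem:rep3}
For $d\in\{2,3\}$, path reporting can be solved in $O(n\lg^{d-1+\eps}n)$ words and $O(\lg n/\lg\lg n+k)$ time.
\end{lemma}
\begin{proof}
Let $d=3$. We split each long segment $S$ recursively at the median third weight, until at most $2\tau$ nodes remain. The leaves of this recursion are blocks, and we apply Lemma~\ref{lem:grid} to every set in the recursion. Given a box $K$ with $|S[K]|\le\tau$, descend as long as $K$ lies on one side of the splitting plane. Either a leaf contains $S[K]$, or a plane cuts $K$ into two boxes, each one-sided in the third coordinate for the corresponding child. So these blocks serve $K$ for $S$.

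The recursion has $O(1+|S|/\tau)$ sets, of total size $O(|S|\lg n)$. Hence there are $O(1+(|S|/\tau)\lg^2n\lg\lg n)$ blocks, of total size $O(|S|\lg^2n\lg\lg n)$. Those not of the form $S[D]$ have total size $O(|S|\lg n)$, and we store them explicitly.

For the others, build a range tree for $S$ on $w_3$, with secondary trees on $w_2$ whose lists are sorted by $w_1$. Lemma~\ref{lem:ball} represents all these lists in $O(|S|\lg^{1+\delta}n)$ words. A block $S[D]$ is a disjoint union of $O(\lg^2n)$ contiguous runs of the lists. We describe its runs in $O(\lg^2n)$ words, and encode each of its nodes by a run and an offset in $O(\lg\lg n)$ bits. All blocks are now accessible.

A query box splits into at most eight boxes, each a $\{1,2,3\}$-box after reflections. We build Lemma~\ref{lem:frame} once for each choice of reflections, which gives the query time. By~\eqref{eq:long}, the run descriptions and block headers take $o(n)$ words in all. The other structures for $S$, including the indices of Lemma~\ref{lem:block}, take $O(|S|\lg^{1+2\delta}n)$ words. Summing by~\eqref{eq:long} gives $O(n\lg^{2+4\delta}n)$ words, and we choose $\delta\le\eps/4$.

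For $d=2$, build a binary range tree on $w_2$. For each of its sets $X$, we build Lemma~\ref{lem:extract} and two copies of Lemma~\ref{lem:dom3} on $T_X$. The copies use the weights $(w_1,n+1-w_1,w_2)$ and $(w_1,n+1-w_1,n+1-w_2)$. Splitting the second side of a query box at a node of the range tree leaves two path dominance queries. The sets $X$ have total size $O(n\lg n)$, so the space is $O(n\lg^{1+\eps}n)$ words.
\end{proof}

Lemmas~\ref{lem:lift} and~\ref{lem:rep3} together give the following.

\begin{theorem}\label{thm:rep}
For all constants $d\ge2$ and $\eps>0$, there is a structure of $O(n\lg^{d-1+\eps}n)$ words that answers path reporting queries in $O((\lg n/\lg\lg n)^{\max(d-2,1)}+k)$ time.
\end{theorem}

\section{Pointer Machine Structures}\label{sec:pm}

On a pointer machine, memory consists of records of constant size that can be reached only by following pointers. Comparisons and arithmetic on stored numbers are allowed. The query nodes are given by pointers.

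\begin{theorem}\label{thm:pm}
On a pointer machine, path dominance reporting for $d\ge3$ can be solved in $O(n\lg^{d-2+\eps}n)$ space, and path reporting for $d\ge2$ in $O(n\lg^{d+\eps}n)$ space. In both cases the query time is $O(\lg n\,(\lg n/\lg\lg n)^{\max(d-3,0)}+k)$.
\end{theorem}
\begin{proof}
We store all blocks explicitly, so Lemmas~\ref{lem:names} and~\ref{lem:ball} are not needed. We replace every searched array, hash table and fusion tree by a balanced search tree. Lowest common ancestors are found in $O(\lg n)$ time by walking up heavy paths.

Let $d=3$. In Lemma~\ref{lem:chains}, a lookup at level $i$ now costs $O(\lg(s_{i+1}/s_i))$, and these costs sum to $O(\lg n)$. Finding the chains also costs $O(\lg n)$. In Lemma~\ref{lem:cascade}, each table becomes a six-level nested search tree of size $O(N^6)$, searched in $O(\lg\lg n)$ time. In Lemma~\ref{lem:block}, a block of $m$ nodes takes $O(m\lg^\delta n)$ space and has query time $O(\lg\lg n+k)$. An attempt in Lemma~\ref{lem:frame} therefore costs $O(\lg n+h\lg\lg n)=O(\lg n)$, plus the output. There are $1+O(k\lg n/t)$ attempts, so a query takes $O(\lg n+k)$ time.

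The blocks dominate the space. Their total size is $O(\rho^2hn)$ for dominance queries, and $O(\rho^2hn\lg^2n\lg\lg n)$ for general queries. Multiplying by $\lg^\delta n$ gives the stated bounds for small $\delta$.

Lemma~\ref{lem:extract} now costs $O(\lg n)$ time, which is no more than the query that follows it. So the case $d=2$ follows as in Lemma~\ref{lem:rep3}, and the case $d>3$ as in Lemma~\ref{lem:lift}.
\end{proof}

To obtain a geometric result, let $T$ be a path that lists the input points in order of their last coordinate, and convert queries to rank space by binary search.

\begin{corollary}
For every constant $d\ge4$, orthogonal range reporting on $n$ points in $\mathbb R^d$ can be solved on a pointer machine in $O(n\lg^{d-1+\eps}n)$ space and $O(\lg n\,(\lg n/\lg\lg n)^{d-4}+k)$ time. For dominance queries, $O(n\lg^{d-3+\eps}n)$ space suffices.
\end{corollary}

\section{Lower Bounds}\label{sec:lb}

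Optimality follows from two known bounds for rectangle stabbing.

\begin{lemma}[\cite{P,AAL}]\label{lem:stab}
Consider structures of size $N\lg^{O(1)}N$ that store $N$ boxes in rank space.
\begin{enumerate}
\item[(i)] In two dimensions, deciding whether some box contains a query point requires $\Omega(\lg N/\lg\lg N)$ probes to cells of $O(\lg N)$ bits~\cite{P}.
\item[(ii)] In three dimensions, reporting the boxes that contain a query point requires $\Omega(\lg^2N/\lg\lg N+k)$ time on a pointer machine~\cite{AAL}.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:lb}
Suppose ancestor dominance reporting is solved in $n\lg^{O(1)}n$ space and $q(n)+O(k)$ time. On the word RAM, $q(n)=\Omega(\lg n/\lg\lg n)$ for $d\ge2$. On a pointer machine, $q(n)=\Omega(\lg n)$ for $d\ge2$, and $q(n)=\Omega(\lg^2n/\lg\lg n)$ for $d\ge4$.
\end{theorem}
\begin{proof}
Take $N$ boxes $\prod_{i=1}^m[a_i,b_i]$ in $[2N]^m$, and build a segment tree on their first sides. Replace each segment tree node by a path with one node for each box stored there, and a filler node at the bottom. The result is a tree with $n=O(N\lg N)$ nodes. A box node gets the $2(m-1)$ weights $b_i$ and $-a_i$, for $2\le i\le m$. Fillers get weights smaller than any query bound, and a translation puts all weights in $[n]$.

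For a point $p$, let $x$ be the filler of the leaf that contains $p_1$. The ancestors of $x$ whose weights dominate $(p_2,-p_2,\ldots,p_m,-p_m)$ correspond one-to-one to the boxes containing $p$. Finding $x$ takes $O(1)$ time on the word RAM and $O(\lg n)$ time on a pointer machine.

For $m=2$, we decide emptiness by running the query for $q(n)$ steps: it has not finished only if the output is nonempty. Lemma~\ref{lem:stab}(i) then gives the first bound. For $m=3$, Lemma~\ref{lem:stab}(ii) gives the last. For the remaining bound, take a path with weights $(i,n+1-i)$ and query from its leaf. Each node is the only answer to some query, and only $2^{O(q(n))}$ records can be reached in $q(n)+O(1)$ steps. All three bounds extend to larger $d$ by adding constant weights.
\end{proof}

\end{document}
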